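\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\E{\mathbb E}\def\P{\mathbb P}
\def\B{\mathbb B}\def\X{\mathbb X}\def\I{\mathbb I}\def\HH{\mathbb H}
\def\bP{\mathbf P}\def\bB{\mathbf B}\def\bV{\mathbf V}
\def\cU{\mathcal U}\def\cM{\mathcal M}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\sS{\mathsf S}\def\sW{\mathsf W}\def\sL{\mathsf L}\def\sK{\mathsf K}
\def\eps{\varepsilon}\def\lr{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{Optimal extension exponents on randomly perforated domains}
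\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study extension operators from $W^{1,p}$ to $W^{1,r}$, $r<p$, on stationary randomly perforated domains which remain bounded in the homogenization limit. We obtain them from a single moment condition, without Lipschitz regularity or independence, and show that its exponent cannot be lowered.

For the Poisson Boolean model we determine exactly the pairs $(r,p)$ for which such operators exist. This is done for the union of the balls and for its complement, in every dimension and at every supercritical intensity. In particular, for $d\ge3$ the complement admits no uniformly bounded extension from $H^1$ even to $W^{1,1}$. To reach all intensities we prove local uniqueness of the unbounded vacant component in the whole supercritical phase.
\end{abstract}

\section{Introduction}

Stochastic homogenization goes back to Kozlov \cite{Ko} and to Papanicolaou and Varadhan \cite{PV}. On perforated domains the classical source of compactness is an extension of functions across the holes, as in the periodic theory of Cioranescu and Saint Jean Paulin \cite{CP}. For random holes that are uniformly Lipschitz, bounded and separated, such an extension preserves $W^{1,p}$, see Guillen and Kim \cite{GK}. Most random geometries contain arbitrarily bad local configurations, and then some integrability is lost; for disjoint inclusions compare \cite[Chapter 8]{JKO}. A general theory of this loss was begun by Heida \cite{H0} and continued in \cite{H1,H3}.

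\subsubsection*{The Problem}

Throughout, $d\ge2$ and $1\le r<p<\infty$. We write $\B_t=\B_t(0)$ for open balls, $\Lambda_t=[-t,t]^d$ and $\I=[0,1)^d$. The space $W^{1,p}_{\rm loc}(\overline\bP)$ consists of the functions that lie in $W^{1,p}(\bP\cap\B_n)$ for every $n$.

\begin{defn}
An open set $\bP\subset\R^d$ has the \emph{$(r,p)$-extension property} if there are a linear extension operator $\cU:W^{1,p}_{\rm loc}(\overline\bP)\to W^{1,r}_{\rm loc}(\R^d)$ and a constant $C$ such that for all $n\ge1$ and all $u$ vanishing outside $\B_n$
\begin{align}
\frac1{n^d}\int_{\B_n}|\nabla\cU u|^r&\le C\Big(\frac1{n^d}\int_{\bP}|\nabla u|^p\Big)^{r/p},\label{eq:grad}\\
\frac1{n^d}\int_{\B_n}|\cU u|^r&\le C\Big(\frac1{n^d}\int_{\bP}|u|^p\Big)^{r/p}.\label{eq:fun}
\end{align}
\end{defn}

One may replace $\B_n$ by $n\mathbf Q$ for any bounded open $\mathbf Q\ni0$. For a random set, $\cU$ and $C$ depend on $\omega$.

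These estimates are the conclusion of the main theorem of \cite{H0}, Theorem 1.9. Its hypotheses are moment bounds for the local Lipschitz constant, the Lipschitz radius, the diameters of a Voronoi tessellation and a stretch factor of paths. In \cite{H3} a connectivity radius takes the place of the stretch factor. These conditions are only meant to be sufficient.

The standard test case is the Poisson Boolean model. The union of the balls is treated for some exponents in \cite{H0,H1}. Its complement is left open in \cite{H0}, and Heida, Jahnel and Vu \cite{HJV} had to regularize this geometry for lack of an extension operator. They also point out that the available estimates seem to require $p>2$. Our aim is a general criterion that is precise enough to give the true range of exponents.

\subsubsection*{A Single Moment Condition}

Two subsets of $\bP$ \emph{see each other} if every segment from one to the other lies in $\bP$.

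\begin{defn}\label{def:chain}
A \emph{link} consists of a ball $B$ and two sets $A,A'\subset\bP\cap B$ of positive measure that see each other. Its \emph{$p$-length} is
\[
\sL=\diam(A\cup A')\Big(\frac{|B|}{\min\{|A|,|A'|\}}\Big)^{1/p}.
\]
Let $Q$ run through the Whitney cubes of $\R^d\setminus\overline\bP$, with side $\ell_Q$ and center $x_Q$. A \emph{chain system} assigns to every $Q$
\begin{enumerate}
\item an \emph{anchor} $A_Q\subset\bP$ of positive measure and a ball $B_{Q,0}\supset A_Q$, such that $\diam(Q\cup A_Q)/\ell_Q$ is bounded over the cubes that meet any given bounded set;
\item finitely many links, with balls $B_{Q,k}$ and $p$-lengths $\sL_{Q,k}$, $k=1,\dots,m_Q$, such that for every $Q'$ touching $Q$ some of them form a chain $A_Q=A_0,A_1,\dots,A_j=A_{Q'}$.
\end{enumerate}
Its \emph{weights} are
\[
w_{Q,0}=|Q|\Big(\frac{|B_{Q,0}|}{|A_Q|}\Big)^{r/p},\qquad
w_{Q,k}=|Q|\,m_Q^{r-1}\Big(\frac{\sL_{Q,k}}{\ell_Q}\Big)^r\quad(k\ge1),
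\]
and its \emph{stretch} and \emph{load} are the functions
\[
\sS=\sum_{Q}\sum_{k\ge0}w_{Q,k}\frac{\chi_Q}{|Q|},\qquad
\sW=\sum_{Q}\sum_{k\ge0}w_{Q,k}\frac{\chi_{B_{Q,k}}}{|B_{Q,k}|}.
\]
\end{defn}

\begin{thm}\label{thm:general}
Let $\bP(\omega)$ be a nonempty random open set with continuous boundary, stationary under a measure preserving dynamical system $(\tau_x)$. Assume that almost surely there is a chain system such that
\begin{equation}\label{eq:moment}
\int_{z+\I}\big(\sS+\sW^q\big)\le Y(\tau_z\omega)\quad\text{for all }z\in\Z^d,\qquad\text{where }\E(Y)<\infty .
\end{equation}
If $q>\frac p{p-r}$, then $\bP$ almost surely has the $(r,p)$-extension property. For all $d,r,p$ this implication fails for every $q<\frac p{p-r}$.
\end{thm}

\begin{proof}
See Section \ref{sec:ext} and Example \ref{ex:pipes}.
\end{proof}

\subsubsection*{The Boolean Model}

Let $\X$ be a Poisson point process of intensity $\lambda>0$. The \emph{occupied set} is $\{\dist(\cdot,\X)<1\}$ and the \emph{vacant set} is $\bV=\{\dist(\cdot,\X)>1\}$. They percolate for $\lambda>\lambda_{\rm o}$ and $\lambda<\lambda_{\rm v}$ respectively, where $\lambda_{\rm o},\lambda_{\rm v}$ denote the critical intensities. The unbounded component is then unique \cite{MR}.

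\begin{thm}\label{thm:boolean}
Let $\bP$ be the unbounded occupied component with $\lambda>\lambda_{\rm o}$, or the unbounded vacant component with $\lambda<\lambda_{\rm v}$. Put
\begin{align*}
\alpha&=2-\frac{d+1}r,&\beta&=\frac dp-1&&\text{in the occupied case},\\
\alpha&=1-\frac dr,&\beta&=\frac{2d-1}p-1&&\text{in the vacant case}.
\end{align*}
Then $\bP$ almost surely has the $(r,p)$-extension property if and only if
\begin{equation}\label{eq:range}
\gamma:=\alpha_++\beta_+<2\Big(\frac1r-\frac1p\Big).
\end{equation}
One operator serves for all such pairs $(r,p)$. If \eqref{eq:range} fails, then almost surely no extension, linear or not, satisfies \eqref{eq:grad}.
\end{thm}

\begin{proof}
Sufficiency is proved in Section \ref{sec:sample} and necessity in Section \ref{sec:opt}.
\end{proof}

Thus some $r\ge1$ is admissible exactly if $p>\frac{d+2}3$ in the occupied case and $p>\frac{2d+1}3$ in the vacant case. For $p=2$ the admissible exponents are
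\[
\begin{array}{l|ccc}
&d=2&d=3&d\ge4\\\hline
\text{occupied}&r<5/3&r<4/3&\text{none}\\
\text{vacant}&r<4/3&\text{none}&\text{none}
\end{array}
\]
Condition \eqref{eq:range} has a simple reading. A neck or gap of length $a$ occurs with probability of order $a^2$. A function can jump by one across it with $\|\nabla u\|_{L^p}\approx a^{\beta_+}$, while its extensions have $\|\nabla v\|_{L^r}\gtrsim a^{-\alpha_+}$. The main point is that no configuration of many balls is worse.

The proof needs the following connectivity estimate. Let $\cG_n$ be the event that $\bP\cap\Lambda_n$ is nonempty and lies in one component of $\bP\cap\Lambda_{3n}$. The \emph{connectivity radius} $R$ is the least positive integer such that $\cG_n$ holds for all integers $n\ge R$.

\begin{thm}\label{thm:conn}
In both cases of Theorem \ref{thm:boolean}, $\P(\cG_n)\ge1-Ce^{-\sqrt n}$. In particular, $R$ has moments of all orders.
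\end{thm}

This is proved in Section \ref{sec:conn}. It follows from known results for the occupied set and for $d=2$. For the vacant set in $d\ge3$ we know of no earlier proof.

\subsection*{Discussion: Earlier Ideas and Scope of the Results}

Our operator is of Whitney type. Chains between neighboring cubes are due to Jones \cite{Jo}, and for the use of maximal functions compare \cite{HKT}. The summation of test functions in Lemma \ref{lem:nec} follows the idea behind Ukhlov's set functions \cite{Uk}. For $p=2$ the exponents $\beta$ correspond to the neck conductances of Halperin, Feng and Sen \cite{HFS}. The relation between distance functions and smallest enclosing balls is familiar from computational geometry \cite{Li}.

Lemma \ref{lem:slab} adapts the seedless form \cite{MT,DKT} of the Grimmett--Marstrand argument \cite{GM}, which was applied to the occupied set in \cite{DT}. The passage from slabs to uniqueness is classical on lattices, compare \cite{CCN}. For the vacant set it needs an additional argument, Lemma \ref{lem:outlet}.

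We do not claim that \eqref{eq:moment} is necessary for an arbitrary geometry, and we do not decide the case $q=\frac p{p-r}$ of Theorem \ref{thm:general}. Critical intensities are not considered.

\subsection*{Notes}

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:ext} constructs the operator. Section \ref{sec:conn} contains the percolation arguments. Section \ref{sec:sample} estimates the load in examples, and Section \ref{sec:opt} proves optimality.

The constants $c,C>0$ may change from line to line. A \emph{cell} is a cube $z+\I$ with $z\in\Z^d$. A set is \emph{void} if it contains no point of the point process. We write $u_A=\fint_Au$ and $t_+=\max\{t,0\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Whitney Cubes and Maximal Functions}

We recall from \cite{St} that the Whitney cubes satisfy $\sqrt d\,\ell_Q\le\dist(Q,\overline\bP)\le4\sqrt d\,\ell_Q$, and that the sides of touching cubes differ by at most a factor $4$. There is a smooth partition of unity $(\phi_Q)$ on $\R^d\setminus\overline\bP$ with $|\nabla\phi_Q|\le C/\ell_Q$. The support of $\phi_Q$ lies in $\frac98Q$, which meets only cubes that touch $Q$.

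Let $\cM$ be the uncentered maximal operator. Its weak $(1,1)$ bound gives Kolmogorov's inequality
\begin{equation}\label{eq:kol}
\fint_B(\cM g)^\theta\le C_\theta\Big(\frac1{|B|}\int_{\R^d}|g|\Big)^\theta,\qquad0<\theta<1 .
\end{equation}
For $b_Q\ge0$, $t\ge1$ and $1<q<\infty$ we also have
\begin{equation}\label{eq:boj}
\Big\|\sum_Qb_Q\chi_{\B_{t\ell_Q}(x_Q)}\Big\|_{L^q}\le Ct^d\Big\|\sum_Qb_Q\chi_Q\Big\|_{L^q},
\end{equation}
by duality and the estimate $\int_{\B_{t\ell_Q}(x_Q)}|h|\le Ct^d\int_Q\cM h$; see \cite{Bo}.

\subsection{Smallest Enclosing Balls}

For a finite set $I=\{x_i\}\subset\R^d$ let $c_I$ and $\varrho_I$ be the center and the radius of the smallest closed ball containing $I$, and put
\[
a_I=|\varrho_I^2-1|^{1/2}.
\]
A convex combination $b=\sum\theta_ix_i$ satisfies $\sum\theta_i|x_i-y|^2=\sum\theta_i|x_i-b|^2+|b-y|^2$ for every $y$. The choice $y=c_I$ shows
\begin{equation}\label{eq:cover}
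\dist(b,I)\le\varrho_I\qquad\text{for all }b\in\conv I .
\end{equation}
If all points of $I$ have distance $f$ from a point $z$, the choices $y=z$ and $y=c_I$ give
\begin{equation}\label{eq:meb}
f^2-|b-z|^2+|b-c_I|^2\le\varrho_I^2\le f^2\qquad\text{for all }b\in\conv I .
\end{equation}

\subsection{Percolation}

We use that Poisson processes are mixing and satisfy the Harris inequality, by which decreasing events are positively correlated \cite{LP}. Besides uniqueness of the unbounded components we quote two facts.
\begin{enumerate}
\item[(P1)] Let $\lambda>\lambda_{\rm o}$ and join the points of $\X\cap\Lambda_n$ whose unit balls overlap. With probability at least $1-Ce^{-cn}$ this graph has a component that crosses $\Lambda_n$, and no other component of diameter larger than $n/10$. See \cite{PP} and \cite[Proposition 10.13]{Pe}.
\item[(P2)] If $d=2$, then $\lambda_{\rm v}=\lambda_{\rm o}$. For $\lambda<\lambda_{\rm o}$ the diameters of the occupied components that meet $\I$ have exponential tails. See \cite[Chapters 3 and 4]{MR}.
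\end{enumerate}

\section{Construction of the Extension Operator}\label{sec:ext}

Given a chain system, we define
\begin{equation}\label{eq:U}
\cU u=u\ \text{ on }\bP,\qquad\cU u=\sum_Q\phi_Q\,u_{A_Q}\ \text{ on }\R^d\setminus\overline\bP .
\end{equation}
A continuous boundary is locally a graph, so $|\partial\bP|=0$. Note that $\cU$ depends only on the anchors.

\begin{lem}\label{lem:link}
For every link, $|u_A-u_{A'}|\le2^{d/p}\,\sL\,\big(\fint_B\chi_\bP|\nabla u|^p\big)^{1/p}$.
\end{lem}

\begin{proof}
By density let $u$ be smooth in $\bP\cap B$. Jensen's inequality gives
\[
|u_A-u_{A'}|^p\le\diam(A\cup A')^p\int_0^1\fint_A\fint_{A'}|\nabla u((1-t)y+ty')|^p\,dy'\,dy\,dt .
\]
Change variables in $y'$ for $t\ge\frac12$ and in $y$ for $t<\frac12$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:general}]
By \eqref{eq:moment} and the ergodic theorem, almost surely $\int_{\B_n}(\sS+\sW^q)\le Cn^d$ for all $n\ge1$. In this proof $C$ depends on $\omega$.

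\emph{Step 1.} Let $\mathcal Q_n$ be the set of cubes for which $\frac98Q$ meets $\B_n$. They lie in $\B_{Cn}$. We claim that every $g\ge0$ vanishing outside $\B_n$ satisfies
\begin{equation}\label{eq:sum}
\sum_{Q\in\mathcal Q_n}\sum_{k\ge0}w_{Q,k}\Big(\fint_{B_{Q,k}}g\Big)^{r/p}\le Cn^d\Big(n^{-d}\int g\Big)^{r/p}.
\end{equation}
On balls of radius larger than $n$ the average of $g$ is at most $Cn^{-d}\int g$, and the sum of all weights is at most $\int_{\B_{Cn}}\sS\le Cn^d$. The other balls contribute only if they lie in $\B_{3n}$. Since $\fint_Bg\le\cM g$ on $B$, their contribution is at most
\[
\int_{\B_{3n}}\sW\,(\cM g)^{r/p}\le\|\sW\|_{L^q(\B_{3n})}\Big(\int_{\B_{3n}}(\cM g)^{q'r/p}\Big)^{1/q'},\qquad q'=\frac q{q-1}.
\]
The assumption on $q$ means that $q'r/p<1$. Hence \eqref{eq:kol} yields \eqref{eq:sum}.

\emph{Step 2.} On $Q$ we have $\nabla\cU u=\sum_{Q'}(u_{A_{Q'}}-u_{A_Q})\nabla\phi_{Q'}$, where $Q'$ touches $Q$. Lemma \ref{lem:link} and H\"older's inequality give
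\[
\int_Q|\nabla\cU u|^r\le C\sum_{k\ge1}w_{Q,k}\Big(\fint_{B_{Q,k}}\chi_\bP|\nabla u|^p\Big)^{r/p}.
\]
Moreover, $|\cU u|^r\le\sum_Q\phi_Q|u_{A_Q}|^r$ outside $\overline\bP$, and
\[
|Q|\,|u_{A_Q}|^r\le w_{Q,0}\Big(\fint_{B_{Q,0}}\chi_\bP|u|^p\Big)^{r/p}.
\]
Thus \eqref{eq:sum} bounds the integrals over $\B_n\setminus\overline\bP$ in \eqref{eq:grad} and \eqref{eq:fun}. On $\B_n\cap\bP$ we use H\"older's inequality.

\emph{Step 3.} It remains to show that $\cU u$ is weakly differentiable across $\partial\bP$. Let first $u\in C_c^\infty(\R^d)$. The condition on the anchors gives, on bounded sets, $|\cU u-u|\le C\dist(\cdot,\bP)$ and $|\nabla\cU u|\le C$ outside $\overline\bP$. So $\cU u$ is locally Lipschitz.

In general, the values of $\cU u$ on a bounded set depend only on the values of $u$ on a bounded set. We may therefore assume that $u$ has bounded support. Since $\partial\bP$ is continuous, $u$ is a limit in $W^{1,p}(\bP)$ of functions $u_j\in C_c^\infty(\R^d)$ \cite[Theorem 3.22]{AF}, and we can take these supported in a fixed ball. By Step 2, $\cU u_j$ is a Cauchy sequence in $W^{1,r}_{\rm loc}(\R^d)$ with limit $\cU u$.
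\end{proof}

We will verify \eqref{eq:moment} cell by cell. Let $\sS_z,\sW_z$ be the parts of $\sS,\sW$ that stem from the cubes with center in $z+\I$.

\begin{lem}\label{lem:local}
Let $q>1$ and let $T\ge1$ and $Z\ge0$ be random variables with $\E\big((T^{2d+1}Z)^q\big)<\infty$. Assume for all $z$ that the cubes with center in $z+\I$ and all their balls lie in $\B_{T(\tau_z\omega)}(z)$, and that $\|\sW_z\|_{L^q}\le Z(\tau_z\omega)$. Then \eqref{eq:moment} holds.
\end{lem}

\begin{proof}
We have $\|\sS_z\|_{L^1}=\|\sW_z\|_{L^1}\le C(T^dZ)(\tau_z\omega)$. Both functions vanish on $\I$ unless $1+|z|\le CT(\tau_z\omega)$. Hence
\[
\|\sS\|_{L^1(\I)}+\|\sW\|_{L^q(\I)}\le C\sum_z(1+|z|)^{-d-1}(T^{2d+1}Z)(\tau_z\omega),
\]
and likewise on every other cell. The right hand side is in $L^q(\Omega)$ by Minkowski's inequality.
\end{proof}

\section{Connectedness of the Boolean Model}\label{sec:conn}

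\subsection{The Occupied Set and the Planar Vacant Set}

In the occupied case apply (P1) to all boxes $\Lambda_{2^jn}$, $j\ge0$, with $n$ large. The crossing components are then nested, so they belong to $\bP$. Every ball of $\bP$ that meets $\Lambda_n$ belongs to a component of diameter at least $n-3$ of the graph in $\Lambda_{2n}$, which must be the crossing one. This gives $\cG_n$.

Now consider the vacant case with $d=2$. By (P2), with probability at least $1-Ce^{-cn}$ and for all integers $m\ge n$, all occupied components that meet $\Lambda_m$ have diameter less than $m/10$. Then none of them surrounds $\Lambda_n$ or crosses $\Lambda_{2n}\setminus\Lambda_n$. By planar duality $\bP$ meets $\Lambda_n$, and $\Lambda_{2n}\setminus\Lambda_n$ contains a vacant circuit around $\Lambda_n$. Again $\cG_n$ follows.

For the rest of this section let $d\ge3$ and $\lambda<\lambda_{\rm v}$. We write ``$A\lr A'$ in $E$'' if some path in $\bV\cap E$ joins $A$ to $A'$.

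\subsection{Vacant Percolation in Slabs and Shells}

\begin{lem}\label{lem:slab}
There are $L\in\N$ and $c>0$ such that $\P(0\lr\infty\text{ in }\R^2\times[-L,L]^{d-2})\ge c$ and
\[
\P(x\lr y\text{ in }\partial\Lambda_k+\Lambda_L)\ge c\qquad\text{for all }k\in\N\text{ and }x,y\in\partial\Lambda_k .
\]
\end{lem}

\begin{proof}
Fix $\lambda<\lambda'<\lambda''<\lambda_{\rm v}$. A \emph{quarter-face} of $\Lambda_N$ is one of the $d2^d$ images of $\{N\}\times[0,N]^{d-1}$ under the symmetries of the cube.

\emph{Step 1: Connecting a given set.} For every $\eta>0$ there are integers $N>n_0\ge10d$ such that, at intensity $\lambda''$,
\begin{equation}\label{eq:SF}
\P(S\lr F\text{ in }\Lambda_N)\ge1-\eta
\end{equation}
for every quarter-face $F$ and every deterministic path $S\subset\Lambda_{n_0}$ from $0$ to $\partial\Lambda_{n_0}$.

Indeed, for any $j$ the path $S$ contains $j$ points at mutual distance at least $n_0/j$. By mixing and Chebyshev's inequality, $\P(S\cap\bP=\emptyset)\to0$ as $n_0\to\infty$, uniformly in $S$. By symmetry and the Harris inequality, the connection $\Lambda_{n_0}\lr F$ in $\Lambda_N$ fails with probability at most $\P(\Lambda_{n_0}\cap\bP=\emptyset)^{1/(d2^d)}$. Choose $n_0$ so that both probabilities are at most $\eta/3$. The set $\bV\cap\Lambda_{n_0}$ has finitely many components, and $\bP$ is unique. So for large $N$, with probability at least $1-\eta/3$, all points of $\Lambda_{n_0}$ that are joined to $\partial\Lambda_N$ are joined to each other in $\Lambda_N$. This proves \eqref{eq:SF}.

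\emph{Step 2: Sprinkling.} Let $\X'$ be a Poisson process of intensity $\lambda'$ and define $\eps_0>0$ by $(1-\eps_0)(1-e^{-\lambda'})=1-e^{-\lambda}$. To \emph{clear} a cell means to delete its points. If the cells are cleared independently with probabilities at most $\eps_0$, the remainder of $\X'$ can be coupled so that it contains $\X$. Indeed, a cell is nonvoid with at least the same probability as for $\X$, and a Poisson variable conditioned to be positive increases stochastically with its parameter.

\emph{Step 3: Exploration.} Let $\HH\ni0$ be either $\Z^2\times\{0\}^{d-2}$ or a finite square in this lattice. We grow a path connected set $\cC$ that is vacant for the current remainder of $\X'$. The cells at distance at most $1$ from $\cC$ are called \emph{revealed}. At the start $\cC=\Lambda_N$, and we clear the revealed cells. The site $0\in\HH$ is \emph{reached}, with marked point $x_0=0$.

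Every reached site $v$ will have a marked point $x_v\in\cC\cap(Nv+\Lambda_N)$. As long as possible, take an untested edge from a reached site $v$ to an unreached site $v'$. There is a quarter-face $F$ of $x_v+\Lambda_N$ contained in $Nv'+\Lambda_N$: it lies in direction $v'-v$ and points towards $Nv$ in the other coordinates. Clear each cell that meets $x_v+\Lambda_{2N}$ with probability $\eps=\eps_0/256$, using new independent coins. Then add to $\cC$ all components of the vacant part of $x_v+\Lambda_{2N}$ that meet $\cC$. The test \emph{succeeds} if $\cC$ now meets $F$. In that case $v'$ is reached, and we mark a point $x_{v'}\in\cC\cap F$.

Each new set $\cC$ is determined by the coins and by the points in the cells it reveals. Hence, given the past, $\X'$ is still a Poisson process outside the revealed cells.

\emph{Step 4: Given the past, a test fails with probability at most $\eta^\theta$, where $\theta>0$ does not depend on $\eta$ or $N$.} Let $D$ be the closed $1$-neighborhood of the union of the revealed cells. Call a cell a \emph{contact} if it contains a point $y\in D$ that is joined to $F$ by a path in $x_v+\Lambda_N$ which, except for $y$, avoids $D$ and is vacant for $\X'$. The contacts depend only on the past and on the unrevealed points of $\X'$. Let $J$ be their number. All expectations in this step are conditional on the past.

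Resample $\X'$ in the revealed cells and add an independent Poisson process of intensity $\lambda''-\lambda'$. This gives a Poisson process of intensity $\lambda''$. We apply \eqref{eq:SF} to it, with a path $S\subset\cC$ from $x_v$ to $x_v+\partial\Lambda_{n_0}$. A vacant path from $F$ to $S$ first meets $D$ in a contact. Independently for each contact, the balls around its own added points cover it with a probability $c_1\in(0,1)$. Therefore $\E(c_1^J)\le\eta$.

On the other hand, each point $y$ as above has distance at most $2+\sqrt d$ from $\cC$. So the test succeeds if all cells within distance $4+\sqrt d$ of some contact are cleared. At least $J/C$ contacts have disjoint neighborhoods of this kind. Thus the test fails with probability at most $\E(c_2^J)$, where $c_2=c_2(d,\eps)<1$. Choose $\theta\in(0,1]$ with $c_2\le c_1^\theta$. Then Jensen's inequality gives $\E(c_2^J)\le\eta^\theta$.

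\emph{Step 5: Conclusion.} By Step 4 the set of reached sites dominates the cluster of $0$ in Bernoulli bond percolation on $\HH$ with parameter $1-\eta^\theta$. Fix $\eta$ small. By the Peierls argument, each given site is reached with probability at least $\frac12$, uniformly in $\HH$. If $\HH$ is infinite, then infinitely many sites are reached with probability at least $\frac12$. Also $\cC\subset N\HH+\Lambda_{3N}$.

A given cell can be involved in the tests of at most $256$ edges, and we may toss all these coins in advance. By Step 2 the connections just found have probability at least $\frac12$ for $\X$, conditioned on the initially revealed cells being void. The Harris inequality allows us to make the final box $Nv+\Lambda_N$ vacant as well. With $L=4N$ we obtain the first claim, and
\[
\P(x\lr y\text{ in }\Sigma+\Lambda_L)\ge c
\]
for all two-dimensional axis-parallel squares $\Sigma$ and all $x,y\in\Sigma$. Since $d\ge3$, any two points of $\partial\Lambda_k$ are joined by at most $3d$ segments, each lying in such a square $\Sigma\subset\partial\Lambda_k$. The Harris inequality gives the second claim.
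\end{proof}

\subsection{Local Uniqueness}

We want to join two long vacant paths in one of many successive shells. The difficulty is that balls which are already known may separate a path from the unexplored region. The next lemma opens an outlet at the cost $n^{-o(1)}$.

Let $n$ be large and let $n\le k\le2n$ be an integer. Let $h$ be the least multiple of $3$ above $C_*(\log n)^{1/d}$, where $C_*=C_*(d,\lambda)$ is large, and put $k'=k+h+2$. For $z\in\partial\Lambda_{k'}\cap\Z^d$ let
\[
T_j(z)=\Lambda_{k'}\cap(z+\Lambda_j).
\]
For $j\le h$ this set does not meet $\Lambda_{k+1}$. Let $\P'$ be the probability conditioned on $\X\cap\Lambda_{k+1}$. For $x\in\Lambda_n$ let $O_x$ be the event that, for some $z$, the set $T_3(z)$ is void and $x\lr z+\Lambda_2$ in $\Lambda_{k'-1}$.

\begin{lem}\label{lem:outlet}
If $\P'(x\lr\partial\Lambda_{k'-1})\ge\frac12$, then $\P'(O_x)\ge\exp(-Ch^{d-1})$.
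\end{lem}

\begin{proof}
All paths in this proof lie in $\Lambda_{k'-1}$. Let $H_j$ be the event that, for some $z$, the set $T_j(z)$ is void and $x\lr z+\Lambda_{j+2}$. The assumption gives $\P'(H_0)\ge\frac12$. Also $\P'(H_h)\le Cn^de^{-\lambda h^d}\le\frac14$. It therefore suffices to prove
\begin{equation}\label{eq:Hj}
\P'(H_j\setminus H_{j+3})\le\exp(Ch^{d-1})\,\P'(O_x)\qquad\text{for }j=0,3,\dots,h-3 .
\end{equation}

Let $G_z$ be the event that
\begin{enumerate}
\item[(i)] $T_{j+3}(z)$ is void and $x\lr z+\Lambda_{j+2}$;
\item[(ii)] there is no $z'$ with $|z-z'|_\infty>2j+10$ such that $T_{j+3}(z')$ is void and a vacant path avoiding $z+\Lambda_{j+5}$ joins $x$ to $z'+\Lambda_{j+5}$.
\end{enumerate}
Under (i) the convex set $\Lambda_{k'-1}\cap(z+\Lambda_{j+2})$ is vacant, so $G_z\subset O_x$. If $|z-z'|_\infty>2j+10$, then $G_z$ and $G_{z'}$ are disjoint. Otherwise a path from (i), stopped when it first meets $z+\Lambda_{j+5}$ or $z'+\Lambda_{j+5}$, would violate (ii) for one of the two events. Consequently $\sum_z\P'(G_z)\le Ch^d\,\P'(O_x)$.

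Suppose that $H_j\setminus H_{j+3}$ occurs and that $z$ is a witness for $H_j$. Then the configuration $\X\setminus T_{j+3}(z)$ belongs to $G_z$. Property (i) is clear, and a violation of (ii) would already be present in $\X$ and imply $H_{j+3}$. By independence,
\[
\P'\big(T_j(z)\text{ void},\ \X\setminus T_{j+3}(z)\in G_z\big)=e^{\lambda|T_{j+3}(z)\setminus T_j(z)|}\,\P'(G_z).
\]
Since $|T_{j+3}(z)\setminus T_j(z)|\le Ch^{d-1}$, summation over $z$ gives \eqref{eq:Hj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn} for the vacant set, $d\ge3$]
Condition on $\X\cap\Lambda_{n+1}$ and fix $x,y\in\bV\cap\Lambda_n$. Let $E_k$ be the event that $x$ and $y$ are both joined to $\partial\Lambda_k$ but are not joined to each other in $\Lambda_k$. These events decrease in $k$, and $E_k$ is determined by $\X\cap\Lambda_{k+1}$. We claim that
\begin{equation}\label{eq:Ek}
\P'(E_{k'+2L+2})\le1-\exp(-Ch^{d-1}).
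\end{equation}
This is clear if $x$ or $y$ violates the assumption of Lemma \ref{lem:outlet}. Otherwise the Harris inequality gives $\P'(O_x\cap O_y)\ge\exp(-Ch^{d-1})$.

The event $O_x\cap O_y$ and a choice of witnesses $z_x,z_y$ are determined by $\X\cap\Lambda_{k'}$. Move $z_x$ and $z_y$ by the distance $L+2$ along outer normals of facets of $\Lambda_{k'}$ that contain them, and call the new points $\hat z_x,\hat z_y$. Consider the events that $\hat z_x\lr\hat z_y$ in $\partial\Lambda_{k'+L+2}+\Lambda_L$ and that $(\{z_x,z_y\}+\Lambda_{L+3})\setminus\Lambda_{k'}$ is void. They are decreasing and depend only on $\X\setminus\Lambda_{k'}$. By Lemma \ref{lem:slab} both occur with probability at least $c$. In that case $z_x+\Lambda_2$ and the segment $[z_x,\hat z_x]$ are vacant, and likewise for $y$. So $x\lr y$ in $\Lambda_{k'+2L+2}$, which proves \eqref{eq:Ek}.

We can iterate \eqref{eq:Ek} at least $cn/h$ times, and $h^{d-1}=o(\log n)$. Hence $E_{2n}$ has conditional probability at most $\exp(-n^{1-o(1)})$. The number of components of the semialgebraic set $\bV\cap\Lambda_n$ is bounded by a polynomial in $\#(\X\cap\Lambda_{n+1})$ \cite{Mi}. We take one point from each component and use a union bound. With probability at least $1-\exp(-n^{1-o(1)})$, all points of $\bP\cap\Lambda_n$ are then joined in $\Lambda_{2n}$.

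Finally, the first claim of Lemma \ref{lem:slab}, applied in $cn$ parallel slabs at mutual distance more than $2$, gives $\P(\bP\cap\Lambda_n=\emptyset)\le Ce^{-cn}$.
\end{proof}

\section{Sample Geometries}\label{sec:sample}

In this section every anchor lies in $B_{Q,0}:=\B_{8\sqrt d\,\ell_Q}(x_Q)$. In view of Lemma \ref{lem:local} we construct the links only for cubes with center in $\I$. The other cells are treated in the same way, with the shifted random variables.

These cubes satisfy $\ell_Q\le CR$. Fix an integer $C_1=C_1(d)$ such that the balls $B_{Q,0}$ of these cubes and of their neighbors lie in the interior of $\Lambda_{C_1R}$. By the definition of $R$, their anchors lie in one component of $\bP\cap\Lambda_{3C_1R}$. Let
\[
\bB=\B_{C_2R}\supset\Lambda_{3C_1R+3},
\]
where $C_2=C_2(d)$ is so large that $\bB$ contains all balls used below.

\subsection{Lipschitz Domains}

We first check that Theorem \ref{thm:general} applies in the setting of \cite{H0}. The resulting statement is of the type proved in \cite{H3} and is not needed later. We call $\bP$ \emph{$(\delta,M)$-regular} at $x\in\partial\bP$ if inside $\B_\delta(x)$ it is the region below an $M$-Lipschitz graph.

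\begin{prop}
Let $\bP$ be stationary and $(\delta,M)$-regular at all points of $\partial\bP\cap\I$, with random $\delta\le1\le M$. If $R$ and $M/\delta$ have moments of all orders, then \eqref{eq:moment} holds for all $r<p$ and all $q>1$.
\end{prop}

\begin{proof}
Let $\rho$ be the least value of $\delta/M$ over the cells that meet $2\bB$. By H\"older's inequality, $R/\rho$ has all moments. For $x\in\overline\bP\cap\bB$ and $t\le1$, the set $\bP\cap\B_t(x)$ contains a ball of radius $c\rho t$. Let $A_Q$ be a largest ball in $\bP\cap B_{Q,0}$.

Two balls in $\bP\cap\bB$ whose union has diameter $t\le c\rho$ are joined by at most three links between translates of them, inside a ball of radius $Ct/\rho$. Indeed, either their convex hull lies in $\bP$, or it contains a boundary point and we translate both balls downwards by $CMt$ in its chart.

This provides the links for $\ell_Q\le c\rho$, and \eqref{eq:boj} bounds their load. There are at most $C\rho^{-d}$ other cubes. For these, cover $\Lambda_{3C_1R}$ by a grid of mesh $c\rho$, and choose a ball of radius $c\rho^2$ in $\bP$ next to each grid cube that meets $\bP$. Following a path in $\bP$, we join two anchors through these balls by $C(R/\rho)^d$ links. Altogether $\|\sW_0\|_{L^q}\le C(R/\rho)^C$, and Lemma \ref{lem:local} applies.
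\end{proof}

\subsection{Degenerate Configurations of the Boolean Model}

From now on $\bP$ is as in Theorem \ref{thm:boolean}, and $I$ ranges over the nonempty subsets of $\X$ with at most $d+1$ points. Put
\[
a=\min\big(\{1\}\cup\{a_I:I\subset2\bB\}\big),\qquad G=2+R+\#(\X\cap2\bB)+\log(1/a).
\]
We write $f\preceq g$ if $f\le CG^Cg$ with a deterministic constant $C$.

\begin{lem}\label{lem:a}
We have $\E(a^{-t})<\infty$ for $t<2$, and $G$ has moments of all orders. Almost surely $\partial\bP$ is locally Lipschitz.
\end{lem}

\begin{proof}
By scaling, the set of $(y_2,\dots,y_k)$ with $\varrho_{\{0,y_2,\dots,y_k\}}\le\varrho$ has volume $C\varrho^{d(k-1)}$. So for $s\le\frac12$ the expected number of sets $I\subset\B_n$ with $a_I\le s$ is at most $Cn^ds^2$. The moment bounds follow by splitting according to the value of $R$ and using H\"older's inequality and Theorem \ref{thm:conn}.

In particular, almost surely no $I$ has $\varrho_I=1$. By \eqref{eq:meb} and Carath\'eodory's theorem, a point $x$ with $\dist(x,\X)=1$ then lies outside the convex hull of its nearest points in $\X$. Hence one direction points strictly out of all balls whose boundary contains $x$. Near $x$ the boundary is a Lipschitz graph in this direction.
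\end{proof}

\begin{prop}\label{prop:load}
Let $q>\frac p{p-r}$ and $\eps_q=d\big(1-\frac rp-\frac1q\big)>0$. In both cases there is a chain system, with anchors independent of $r$, $p$ and $q$, such that
\[
\|\sW_0\|_{L^q}\preceq a^{-r\gamma-\eps_q}.
\]
\end{prop}

This implies the sufficiency part of Theorem \ref{thm:boolean}. Indeed, \eqref{eq:range} says that $\frac p{p-r}\,r\gamma<2$, so $q(r\gamma+\eps_q)<2$ for $q$ close to $\frac p{p-r}$. By Lemma \ref{lem:a} and H\"older's inequality, Lemma \ref{lem:local} applies with $T=C_2R$. We conclude by Theorem \ref{thm:general}.

\subsection{Proof of Proposition \ref{prop:load} for the Vacant Set}

Let $K_0=40\sqrt d$, $K=8+4K_0^2$ and $c_0=1/(4K)$. Define
\[
\Phi(x)=\dist(x,\X)^2-1,\qquad\sigma(x)=c_0\min\Big\{1,\ \min_I\big(|x-c_I|+a_I\big)\Big\}.
\]
Then $\bV=\{\Phi>0\}$. For every $x$ the function $\Phi-|\cdot-x|^2$ is a minimum of affine functions, hence concave. The function $\sigma$ is $c_0$-Lipschitz. On $\bB$ only the sets $I\subset2\bB$ affect it, and their number is $\preceq1$. Therefore
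\begin{equation}\label{eq:sigma}
\sigma\ge c_0a\ \text{ on }\bB,\qquad\int_\bB\sigma^{-t}\preceq a^{-(t-d)_+}\quad\text{for each }t\ge0 .
\end{equation}
The next lemma shows that below the scale $\sigma$ the vacant set behaves like a convex set, however many balls bound it.

\begin{lem}\label{lem:A}
For $x\in\overline\bP$ and $0<t\le\sigma(x)$ let $A(x,t)=\{y\in\B_t(x):\Phi(y)\ge K_0^2t^2\}$. Then $A(x,t)\subset\bP$, each of its points sees all points of $\bP$ within distance $K_0t$ of it, and
\[
|A(x,t)|\ge c\,t^d\sigma(x)^{d-1}.
\]
\end{lem}

\begin{proof}
By concavity, for $0\le s\le1$,
\[
\Phi(sy+(1-s)y')\ge s\Phi(y)+(1-s)\Phi(y')-s(1-s)|y-y'|^2 .
\]
So the segment between $y,y'\in\bV$ is vacant if $\Phi(y)\ge|y-y'|^2$. This proves the first two claims. For the last one let $x=0$ and $\sigma=\sigma(0)$.

\emph{Step 1: There is $z$ with $|z|\le\sigma$ and $\Phi(z)\ge K\sigma^2$.} Suppose not. Then $\Phi-K|\cdot|^2$ is negative on $\partial\B_\sigma$ and nonnegative at $0$. So it has a local maximum $z\in\B_\sigma$ with $0\le\Phi(z)<K\sigma^2$. At this maximum, $0$ lies in the convex hull of the vectors $z-x_i-Kz$, where $x_i$ runs through the points of $\X$ nearest to $z$. By Carath\'eodory's theorem, $b=(1-K)z\in\conv I$ for a set $I$ of at most $d+1$ of these points.

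Now apply \eqref{eq:meb} with $f^2=1+\Phi(z)$ and $|b-z|\le K\sigma$. It gives $|b-c_I|\le K\sigma$ and $-K^2\sigma^2\le\varrho_I^2-1\le K\sigma^2$. Hence $|c_I|+a_I\le3K\sigma$. By the definition of $\sigma$ this implies $\sigma\le\frac34\sigma$, which is false.

\emph{Step 2.} Every $z'\in\B_{\sigma^2}(z)$ satisfies $|z'|\le2\sigma$ and $\Phi(z')\ge(K-3)\sigma^2$. Since $\overline\bP$ is connected and unbounded, it contains a point $x'$ with $|x'|=\sigma$. Let $\mu=t/(4\sigma)$ and $y=\mu z'+\nu x'$ with $0\le\nu\le\mu$. Then $|y|<t$. Concavity of $\Phi-|\cdot|^2$, applied to the points $0,z',x'$, gives
\[
\Phi(y)\ge\mu(K-7)\sigma^2-\nu\sigma^2\ge\tfrac14(K-8)t\sigma\ge K_0^2t^2 .
\]
These points $y$ contain a cylinder of radius $t\sigma/4$ and length $t/4$.
\end{proof}

\emph{Anchors.} Let $y_Q$ maximize $\sigma$ over the points of $\overline\bP$ at distance at most $6\sqrt d\,\ell_Q$ from $x_Q$. Put
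\[
\sigma_Q=\sigma(y_Q),\qquad A_Q=A\big(y_Q,\min\{\ell_Q,\sigma_Q\}\big).
\]
If $Q'$ touches $Q$, then $\diam(A_Q\cup A_{Q'})\le K_0\ell_Q$. Moreover, $|\sigma-\sigma_Q|\le\ell_Q/2$ on $Q$ and at $y_{Q'}$. We call $Q$ \emph{regular} if $\ell_Q\le\sigma_Q$ and \emph{singular} otherwise. Note that
\begin{equation}\label{eq:zeta}
\zeta:=(d-1)\frac rp-\frac dq=r(\alpha+\beta)+\eps_q,\qquad\text{so}\qquad\zeta_+\le r\gamma+\eps_q .
\end{equation}

\emph{Regular cubes.} By Lemma \ref{lem:A}, the anchor $A_Q$ sees each neighboring anchor, and both have volume at least $c\,\ell_Q^d\sigma_Q^{d-1}$. We use one link per neighbor, with the ball $\B_{C\ell_Q}(x_Q)$. All weights of $Q$ are then at most $C|Q|\sigma_Q^{-(d-1)r/p}$. By \eqref{eq:boj} and \eqref{eq:sigma}, the load of the regular cubes has $L^q$-norm at most
\[
C\Big(\int_\bB\sigma^{-(d-1)rq/p}\Big)^{1/q}\preceq a^{-\zeta_+}.
\]

\emph{Anchors of singular cubes.} On a singular cube $\sigma\le2\ell_Q$. So \eqref{eq:sigma} shows that the number of singular cubes is $\preceq1$ and that
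\begin{equation}\label{eq:sing}
\sum_{Q\text{ singular}}\ell_Q^{d-r}\le C\int_\bB\sigma^{-r}\preceq a^{-r\alpha_+}.
\end{equation}
Let $y$ be a point of $\overline\bP$ nearest to $Q$. The set $\overline\bP$ contains points at every distance $t\in[0,\ell_Q]$ from $y$, and all of them compete in the definition of $y_Q$. If $j\preceq1$ is the number of sets $I\subset2\bB$, one of these points has distance at least $\ell_Q/(2j+2)$ from all their centers $c_I$. Together with $\ell_Q\le CR$ this gives $\ell_Q\preceq\sigma_Q$. The load of the anchor therefore has $L^q$-norm at most
\[
C\ell_Q^{d/q}\big(\ell_Q^d/\sigma_Q^{2d-1}\big)^{r/p}\preceq\sigma_Q^{-\zeta}\preceq a^{-\zeta_+}.
\]

\emph{Links of singular cubes.} Choose a maximal set $\mathbb Y\subset\overline\bP\cap\Lambda_{3C_1R}$ whose distinct points satisfy $|y-y'|\ge\min\{\sigma(y),\sigma(y')\}$. The balls $\B_{\sigma(y)/4}(y)$, $y\in\mathbb Y$, are disjoint, so $\#\mathbb Y\le C\int_\bB\sigma^{-d}\preceq1$. The balls $\B_{\sigma(y)}(y)$ cover $\overline\bP\cap\Lambda_{3C_1R}$, and $y_Q,y_{Q'}$ lie in one component of this set. Hence we can pass from $y_Q$ to $y_{Q'}$ through distinct points of $\mathbb Y$, in steps with $|y-y'|\le\sigma(y)+\sigma(y')$.

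For such a step $\sigma(y)$ and $\sigma(y')$ are comparable, and $A(y,\sigma(y))$ sees $A(y',\sigma(y'))$. At the end $A(y_{Q'},\sigma_{Q'})$ sees $A_{Q'}$, and $\min\{\ell_{Q'},\sigma_{Q'}\}\ge\sigma_{Q'}/6$. We give all these links the ball $\bB$. Their number is $\preceq1$, and by Lemma \ref{lem:A} each has $p$-length
\[
\sL\preceq\sigma(y)^{1-(2d-1)/p}\preceq a^{-\beta_+}.
\]
By \eqref{eq:sing} their total weight, and hence the $L^q$-norm of their load, is $\preceq a^{-r\gamma}$. In view of \eqref{eq:zeta} the proof is complete.\qed

\subsection{Proof of Proposition \ref{prop:load} for the Occupied Set}

Write $\bP=\bigcup_iD_i$ with $D_i=\B_1(x_i)$. For $y\in\overline{D_i}$ and $t\le1$ let $D_i[y,t]=y+t(D_i-y)$, a ball of radius $t$ in $D_i$. Let $y_Q\in\overline{D_{i(Q)}}$ be a point of $\overline\bP$ nearest to $Q$, and put
\[
A_Q=D_{i(Q)}\big[y_Q,\min\{\ell_Q,1\}\big].
\]

\emph{Two kinds of links.} A link has \emph{size} $t$ if $\diam(A\cup A')\le Ct$ and $|A|,|A'|\ge ct^d$. A \emph{near} link gets the ball $\B_{Ct}(x_Q)$, so that $\sL\le Ct$. A \emph{far} link gets the ball $\bB$. Far links will have size $ca\le t\le1$, so that $\sL\preceq t^{1-d/p}\preceq a^{-\beta_+}$.

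\emph{Two moves.} Since $D_i$ is convex, we can \emph{rescale} $D_i[y,t]$ to $D_i[y,t']$ with one link for each dyadic size between $t$ and $t'$.

For $i\ne j$ let $c_{ij}=\frac12(x_i+x_j)$, $b=\frac12|x_i-x_j|$ and $a_{ij}=a_{\{x_i,x_j\}}=|1-b^2|^{1/2}$. Suppose that $b<1$. The ball $D_{ij}=\B_{a_{ij}}(c_{ij})$ has one half in $D_i$ and the other half in $D_j$, and its closure contains $\overline{D_i}\cap\overline{D_j}$. Let $y\in\overline{D_i}\cap\overline{D_j}$ and $T\le a_{ij}$. Shrink $D_{ij}\cap D_i$ and $D_{ij}\cap D_j$ towards $y$ by the factor $T/a_{ij}$. The two resulting sets see each other in $D_{ij}$. Through them we can \emph{cross}, with three links of size $T$, from any ball of radius comparable to $T$ in $D_i\cap\B_{CT}(y)$ to any such ball in $D_j$.

Rescaling and crossing with $y=c_{ij}$ and $T=a_{ij}$ joins $D_i$ to $D_j$. By the definition of $R$, any two balls $D_i$ that meet $\Lambda_{C_1R}$ are thus joined by $\preceq1$ far links.

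\emph{The chains.} Let $Q'$ touch $Q$ and write $\ell=\ell_Q$, $i=i(Q)$, $j=i(Q')$. At most one cube with center in $\I$ has $\ell>1$. For it we use only far links, with total weight $\preceq a^{-r\beta_+}$.

Now let $\ell\le1$. If $i\ne j$, write $x-c_{ij}=(\xi,\tilde x)$, where $\xi$ is the coordinate along $x_j-x_i$. For $x\in Q$ both $|x-x_i|^2$ and $|x-x_j|^2$ lie in $[1,1+C\ell]$. Their difference and their sum give
\begin{equation}\label{eq:crack}
b|\xi|\le C\ell,\qquad0\le|x-c_{ij}|^2-(1-b^2)\le C\ell .
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item[(a)] \emph{$i=j$ or $b\le\frac12$.} If $i=j$, one near link of size $\ell$ suffices. Otherwise, moving from $Q$ towards $c_{ij}$ we reach $\overline{D_i}\cap\overline{D_j}$ within distance $C\ell$. We cross there with $T=\ell/2$, using near links.
\item[(b)] \emph{$\frac12<b<1$ and $\ell\le a_{ij}^2$.} Put $T=\ell/a_{ij}\le a_{ij}$. By \eqref{eq:crack}, $Q$ lies within distance $CT$ of the rim $\partial D_i\cap\partial D_j=\{\xi=0,\ |\tilde x|=a_{ij}\}$. Rescale both anchors to radius $T$ and cross, using near links.
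\item[(c)] \emph{All other cases.} Put $T=\sqrt\ell$. By \eqref{eq:crack}, $a\le a_{ij}\le CT$ and $Q\subset\B_{CT}(c_{ij})$. Rescale both anchors to radius $T$ by near links. Then rescale them to $D_i$ and $D_j$ and join these two balls, using far links.
\end{enumerate}
In all cases $m_Q\preceq1$.

\emph{The load.} The anchors and the links of case (a) have weights $\preceq|Q|$. By \eqref{eq:boj} their load has norm $\preceq1$. In cases (b) and (c) we may fix the pair $(i,j)$, since there are $\preceq1$ pairs.

Fix also $\ell$ and a dyadic size $t$ with $c\ell\le t\le CT$. The cubes lie in the slab $|\xi|\le C\ell$, so at most $C(t/\ell)^{d-1}$ of the balls $\B_{Ct}(x_Q)$ overlap. The load of the near links of size $t$ is therefore pointwise
\[
\preceq(t/\ell)^{d-1}\,\ell^{d-r}\,t^{r-d}\le C(T/\ell)^{r-1}.
\]
There are $\preceq1$ sizes $t$. In case (b) the support has volume at most $CT^2a_{ij}^{d-2}$, and $T/\ell=1/a_{ij}$. Summing a geometric series over the dyadic $\ell\le a_{ij}^2$ gives the norm $\preceq a_{ij}^{1-r+d/q}$. In case (c) the support has volume at most $CT^d$, and $T/\ell=1/T$. This gives the norm $\preceq T^{1-r+d/q}$ for each of the $\preceq1$ values $T\in[ca,1]$. Since
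\[
r-1-\frac dq=r(\alpha+\beta)+\eps_q,
\]
the near links contribute $\preceq a^{-r\gamma-\eps_q}$.

Finally, the cubes of side $\ell$ in case (c) fill a volume of at most $C\ell^{(d+1)/2}$. The total weight of their far links is therefore
\[
\preceq a^{-r\beta_+}\sum_{\ell\text{ dyadic},\ ca^2\le\ell\le1}\ell^{\frac{d+1}2-r}\preceq a^{-r\beta_+-r\alpha_+}=a^{-r\gamma}.
\]
This also bounds the $L^q$-norm of their load.\qed

\section{Optimality of the Exponents}\label{sec:opt}

Let $\kappa=\frac{pr}{p-r}$. Condition \eqref{eq:range} fails exactly if $\gamma\kappa\ge2$.

\begin{lem}\label{lem:nec}
Let $\bP$ be as in Theorem \ref{thm:boolean} and let $\sK\ge0$ be a finite random variable. Assume that there is $u\in W^{1,p}(\bP)$, vanishing outside $\B_4$, with $\|\nabla u\|_{L^p}\le1$ and such that $\|\nabla v\|_{L^r(\B_4)}\ge\sK$ for every $v\in W^{1,r}(\B_4)$ with $v=u$ on $\bP\cap\B_4$. If $\E(\sK^\kappa)=\infty$, then almost surely no extension satisfies \eqref{eq:grad}.
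\end{lem}

\begin{proof}
For $z\in10\Z^d\cap\B_{n-4}$ let $\sK_z,u_z$ be the shifted objects. Put $u=\sum_z\sK_z^{\kappa/p}u_z$ and $\Sigma_n=\sum_z\sK_z^\kappa$. Then $\int_\bP|\nabla u|^p\le\Sigma_n$. Since $\kappa r/p+r=\kappa$, every extension $v$ satisfies $\int_{\B_n}|\nabla v|^r\ge\Sigma_n$. So \eqref{eq:grad} would bound $n^{-d}\Sigma_n$. But this quantity tends to infinity by mixing and the ergodic theorem.
\end{proof}

We now construct configurations that depend on a small random parameter, again called $a$, such that
\begin{equation}\label{eq:goal}
\sK=ca^{-\gamma}\text{ is admissible},\qquad\P(\text{the configuration occurs and }t<a\le2t)\ge ct^2
\end{equation}
for all small $t$. If the configuration does not occur, we put $\sK=0$. Then $\E(\sK^\kappa)=\infty$ for $\gamma\kappa\ge2$, and the proof of Theorem \ref{thm:boolean} is complete.

\subsection{The Vacant Set}

With positive probability the origin lies in an unbounded vacant component of $\X\setminus\B_6$. If in addition $\X\cap\B_6\subset\B_2$, then $\B_5\setminus\overline{\B_3}\subset\bP$. The points in $\B_6$ are independent of the first event, and we now prescribe them.

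Take the vertices $x_1,\dots,x_d$ of a regular simplex inscribed in the unit sphere of $\R^{d-1}\times\{0\}$, and let $x_0=(1+2t_0)e_d$. Let $\Delta=\conv\{x_0,\dots,x_d\}$, and call $\conv\{x_1,\dots,x_d\}$ its base. For $t_0=0$ every other facet is inscribed in the unit sphere and misses the origin, so its vertex set $I$ has $\varrho_I<1$. Fix a small $t_0>0$ for which this is still true. By \eqref{eq:cover} these facets contain no vacant point.

We let each point vary in a small fixed ball, and use coordinates $y=(\tilde y,y_d)$ in which the base lies in $\{y_d=0\}$ and has circumcenter $0$. The circumradius $\varrho$ of the base is a smooth function of the points, and by homogeneity its gradient does not vanish. Hence $a=|\varrho^2-1|^{1/2}$ satisfies the probability bound in \eqref{eq:goal}, for either sign of $\varrho^2-1$.

\emph{Case $\beta>0$.} Let $\X\cap\B_6=\{x_0,\dots,x_d\}$ and $\varrho^2=1+a^2$. The axis $\{te_d:-4\le t\le t_0\}$ is vacant, so it lies in $\bP$. The function
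\[
u=\chi_\Delta\min\{1,y_d/a\}
\]
belongs to $W^{1,p}(\bP)$, since $\bP$ meets $\partial\Delta$ only in the base. For $y\in\bP\cap\Delta$ the projection $\tilde y$ lies in the base. Therefore $m=\max_{i\ge1}\tilde y\cdot x_i$ is at least $|\tilde y|^2$ and at least $c|\tilde y|$, and
\[
1<\min_{i\ge1}|y-x_i|^2=|y|^2+\varrho^2-2m\le y_d^2+1+a^2-c|\tilde y| .
\]
Thus $\nabla u$ is supported in $\{0\le y_d\le a,\ |\tilde y|\le Ca^2\}$, and $\|\nabla u\|_{L^p}\le Ca^{(2d-1)/p-1}=Ca^\beta$.

\emph{Case $\beta\le0$.} Let $\X\cap\B_6=\{x_1,\dots,x_d\}$ and $\varrho^2=1-a^2$. By \eqref{eq:cover} the base contains no vacant point, while $te_d\in\bP$ for $a<|t|\le4$. Let $\psi$ be a fixed cut-off function, equal to $1$ near $0$, whose support meets $\{y_d=0\}$ only inside the base. Then $u=\psi\chi_{\{y_d>0\}}$ belongs to $W^{1,p}(\bP)$ and $\|\nabla u\|_{L^p}\le C$.

In both cases $u$ equals $0$ and $1$ on two balls of fixed radius in $\bP\cap\B_4$. By Poincar\'e's inequality every extension $v$ has $\|\nabla v\|_{L^r(\B_4)}\ge c$. Moreover $u(2ae_d)=1$ and $u(-2ae_d)=0$. For $r>d$, Morrey's inequality gives $\|\nabla v\|_{L^r(\B_4)}\ge ca^{d/r-1}=ca^{-\alpha}$. After normalizing $u$ we obtain \eqref{eq:goal}.

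\subsection{The Occupied Set}

With positive probability $\bP$ contains a ball with center in $\B_6$. Then one such ball meets an unbounded occupied component of $\X\setminus\B_6$. By countability there is a deterministic ball $\B_\eps(y_0)\subset\B_6$ such that, with positive probability, every unit ball with center in $\B_\eps(y_0)$ meets such a component. Necessarily $|y_0|>4$. By rotation invariance we may take $y_0=-|y_0|e_1$.

We prescribe $\X\cap\B_6$ as follows, with each point varying in a small fixed ball. There are points $x_0\approx-e_1$ and $x_1\approx e_1$, and a row of points from $-2e_1$ to $y_0$ with spacing at most $\frac32$. Let $D_i=\B_1(x_i)$, so that $D_0\subset\bP$. Put $b=\frac12|x_0-x_1|$ and $a=|1-b^2|^{1/2}$. The probability bound in \eqref{eq:goal} holds for either sign of $1-b^2$. We use coordinates $y=(\xi,\tilde y)$ centered at $\frac12(x_0+x_1)$, with $\xi$ along $x_1-x_0$.

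\emph{Case $\beta>0$.} Let $b^2=1-a^2$. The ball $D_1$ meets only $D_0$, and only within $\overline{\B_a}$. Let $u=\min\{1,(|y|/a-1)_+\}$ on $D_1$ and $u=0$ on the rest of $\bP$. Then $\|\nabla u\|_{L^p}\le Ca^{d/p-1}=Ca^\beta$.

\emph{Case $\beta\le0$.} Let $b^2=1+a^2$, and add one point near $\frac32e_2$. Its ball joins $D_0$ to $D_1$ and avoids $\B_{2/5}$. Let $u=\psi\chi_{D_1}$, where $\psi\in C_c^\infty(\B_{2/5})$ equals $1$ on $\B_{1/3}$. Then $\|\nabla u\|_{L^p}\le C$.

In both cases consider the lines in direction $\xi$ with $2a<|\tilde y|<\frac14$. Along each of them $u$ changes from $0$ to $1$ across a gap of length at most $C|\tilde y|^2$. Hence every extension satisfies
\[
\int_{\B_4}|\nabla v|^r\ge c\int_{2a<|\tilde y|<1/4}|\tilde y|^{2-2r}\,d\tilde y\ge c\,a^{-(2r-d-1)_+}=c\,a^{-r\alpha_+},
\]
which gives \eqref{eq:goal}.

\subsection{The Moment Condition}

\begin{example}\label{ex:pipes}
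Remove from $\R^d$ the cubes $z+\Lambda_4$, $z\in10\Z^d$. Add the islands $z+(-1,1)^d$ and the pipes $z+(0,5)\times(-a_z,a_z)^{d-1}$, where the $a_z$ are independent and
\[
\P(a_z<t)=(2t)^{(d-1)\kappa/p}\qquad\text{for }0<t\le\tfrac12 .
\]
After a uniform random shift this is a stationary ergodic connected Lipschitz domain $\bP$.

In the period cube $z+(-5,5)^d$, the set $\bP$ is the union of $2d+2$ axis-parallel boxes: the walls, the island and the pipe. Two of them either intersect or have distance at least $3$. Each box, and each nonempty intersection of two boxes, has one side of length at least $1$ and all sides of length at least $2a_z$. So for $\ell\le C$ it meets a ball of radius $\ell$ around any of its points in a volume of at least $ca_z^{d-1}\ell^d$. Intersecting these sets with $\B_{C\ell_Q}(x_Q)$, we obtain anchors and links with $m_Q\le C$ and all weights at most $C|Q|a_z^{-(d-1)r/p}$. By \eqref{eq:boj} and Lemma \ref{lem:local}, condition \eqref{eq:moment} holds for every $q<\frac p{p-r}$.

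Now let $u_z$ equal $1$ on the island, decrease linearly along the free part of the pipe, and vanish outside $z+\Lambda_4$. Then $\|\nabla u_z\|_{L^p}\le Ca_z^{(d-1)/p}$, while every extension has $\|\nabla v\|_{L^r}\ge c$ on the period cube. Since $\E(a_z^{-(d-1)\kappa/p})=\infty$, the proof of Lemma \ref{lem:nec} and the law of large numbers show that \eqref{eq:grad} fails almost surely. This proves the last assertion of Theorem \ref{thm:general}.
\end{example}

\begin{rem}
In this example the Lipschitz constants, the sizes of the holes and the stretch factors of paths are bounded. The Lipschitz radius $\rho$ is at least a multiple of the distance to the axes of the pipes, so $\rho^{-t}$ has a finite spatial mean for every $t<d-1$. For $\kappa<d-1$, hypotheses of the form of \cite[Assumption 1.8]{H0} must therefore be supplemented by a condition on the width of the paths. In Definition \ref{def:chain} the width enters through the $p$-length. None of our proofs relies on a result of \cite{H0}.
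\end{rem}

\end{document}
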